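\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Pos}{\mathcal P}
\newcommand{\MM}{\mathcal M^{k,p,\rho}_{R=0,H=0}}
\newcommand{\MP}{\mathcal M^{k,p,\rho}_{R\geq0,H\geq0}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Path Connectedness with Minimal Boundary]{A Short Proof of Path Connectedness for Asymptotically Flat Metrics with Minimal Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirsch-Lesourd proved that the asymptotically flat metrics on $\R^3\backslash B^3$ with zero scalar curvature and minimal boundary form a path connected space. Their proof rests on a theorem of Carlotto-Li for compact manifolds with boundary. We obtain the same result directly from Marques' theorem for the closed $3$-sphere: we fill in the boundary with a flat ball, deform the metric on the sphere, and cut a small ball out again. The argument needs no equivariant Ricci flow, no Green's functions and no solution of the Yamabe problem.
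\end{abstract}

\maketitle

\section{Introduction}
Using Ricci flow with surgery, Marques showed that the moduli space of positive scalar curvature metrics on a closed orientable $3$-manifold is path connected whenever it is nonempty. On the sphere, Cerf's theorem \cite{Cerf} removes the quotient by diffeomorphisms.

\begin{thm}[Marques {\cite[Corollary 1.1]{Marques}}]\label{marques}
The space of smooth metrics of positive scalar curvature on $S^3$ is path connected in the $C^\infty$ topology.
\end{thm}

Marques deduced that the scalar flat, asymptotically flat metrics on $\R^3$ form a path connected space, extending work of Smith-Weinstein \cite{SW}. Carlotto-Li \cite{CL1} then proved the analogue of his moduli space theorem for compact $3$-manifolds with mean convex boundary, by an equivariant Ricci flow with surgery on the double. From their theorem, Hirsch-Lesourd obtained the following.

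\begin{thm}[Hirsch-Lesourd {\cite[Theorem 1.3]{HL}}]\label{main}
Let $k\geq2$ be an integer, let $1<p<\infty$ with $p>3/k$, and let $-1<\rho<0$. The space $\MM$ of asymptotically flat metrics on $\R^3\backslash B^3$ with $R=0$ and $H=0$ (Definition \ref{spaces}) is path connected in the $W^{k,p}_\rho$ topology.
\end{thm}

The purpose of this note is to derive Theorem \ref{main} from Theorem \ref{marques} alone, without any connectedness theorem for manifolds with boundary. Apart from textbook material, the other inputs are Maxwell's linear elliptic theory \cite{Maxwell} and two classical facts about $S^2$: uniformization and the connectedness of $\mathrm{Diff}_+(S^2)$ \cite{Smale}.

We work in the open set $\Pos$ of asymptotically flat metrics with positive Yamabe constant, which retracts onto $\MM$ by Lemma \ref{retraction}. Lemma \ref{deformation} deforms a metric in $\Pos$ until it is Euclidean near the boundary and near infinity. Lemma \ref{filling} then fills in the missing ball and adds a point at infinity, which gives a positive scalar curvature metric on $S^3$. Theorem \ref{marques} joins this metric to the round one. Finally, Lemma \ref{excision} shows that a small ball can be removed from every metric of that path, and this brings the path back to $\Pos$.

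\begin{rk}
The idea of rounding a spherical boundary conformally and capping it off, so as to avoid equivariant Ricci flow, is due to Frenck-Kazaras \cite{FK}, who build on Akutagawa-Botvinnik \cite{AB}. Theirs is the closest work to ours. Both \cite{FK} and \cite{CL2} prove contractibility results, which we do not recover. Our contribution is a short and direct route to Theorem \ref{main}. Section \ref{earlier} compares the arguments.
\end{rk}

\begin{rk}
Our path ends at the Schwarzschild metric $(1+|x|^{-1})^4g_E$. If the initial metric is smooth, then by elliptic regularity so is every metric on the path.
\end{rk}

As in \cite{HL}, the equalities may be relaxed to inequalities.

\begin{cor}\label{cor}
For the same $k,p,\rho$, the space $\MP$ is path connected in the $W^{k,p}_\rho$ topology.
\end{cor}

\section{Definitions and Conventions}
We write $g_E$ for the Euclidean metric, $r=|x|$, and $M_a=\{x\in\R^3:|x|\geq a\}$ for $a\geq0$. Our manifold is $M=M_1=\R^3\backslash B^3$, with boundary $\Sigma$ the unit sphere. We regard $S^3$ as $\R^3\cup\{\infty\}$, with the chart $y=x/|x|^2$ at $\infty$ and the round metric
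\[
g_{S^3}=\omega^4g_E,\qquad \omega^2=\frac{2}{1+|x|^2}.
\]
Fix a smooth $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,\frac14]$ and $\eta=0$ on $[\frac12,\infty)$.

Throughout, $k,p,\rho$ are as in Theorem \ref{main}. The weighted Sobolev space $W^{k,p}_\rho=W^{k,p}_\rho(M)$ has the norm
\[
\|u\|_{W^{k,p}_\rho}=\sum_{|\beta|\leq k}\big\|\,|x|^{-\rho-\frac3p+|\beta|}\,\partial^\beta u\,\big\|_{L^p(M)}.
\]
It is an algebra, it embeds continuously in the continuous functions vanishing at infinity, and $C_c^\infty(M)$ is dense in it; see \cite{Bartnik} and \cite[Section 2]{Maxwell}. Functions in $C_c^\infty$ are not required to vanish on the boundary. Since $\rho>-1$,
\begin{equation}\label{decay}
\|u\|_{W^{k,p}_\rho}\leq C\max_{|\beta|\leq k}\,\sup_M\,|x|^{1+|\beta|}|\partial^\beta u|.
\end{equation}

On a Riemannian $3$-manifold $(X,g)$, let $\nu$ be the outward unit normal and $H_g=\operatorname{div}_{\partial X}\nu$. Thus the Euclidean unit ball has $H=2$, and $(M,g_E)$ has $H=-2$. With $L_g=-8\Delta_g+R_g$ and $B_g=4\partial_\nu+H_g$ we have
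\begin{equation}\label{conformal}
R_{u^4g}=u^{-5}L_gu,\qquad H_{u^4g}=u^{-3}B_gu.
\end{equation}
The associated quadratic form and the Yamabe constant are
\begin{gather*}
Q_{X,g}(f)=\int_X\big(8|\nabla f|^2+R_gf^2\big)\,dV+2\int_{\partial X}H_gf^2\,dA,\\
Y(X,g)=\inf_{0\neq f\in C_c^\infty(X)}\frac{Q_{X,g}(f)}{\|f\|_{L^6}^2}.
\end{gather*}
For smooth metrics we use three standard facts.
\begin{enumerate}
\item[(Y1)] $Y$ is conformally invariant, because $Q_{X,u^4g}(f)=Q_{X,g}(uf)$.
\item[(Y2)] Removing an interior point does not change $Y$, because functions vanishing near that point are dense in $W^{1,2}$.
\item[(Y3)] If $X$ is compact, $R_g>0$ and $H_g\geq0$, then $Y(X,g)>0$, by the Sobolev inequality.
\end{enumerate}

\begin{defn}\label{spaces}
Let $\A$ be the set of Riemannian metrics $g$ on $M$ with $g-g_E\in W^{k,p}_\rho$. It is an open convex subset of $g_E+W^{k,p}_\rho$. We consider the subsets
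\begin{enumerate}
\item[(i)] $\MM=\{g\in\A: R_g=0,\ H_g=0\}$,
\item[(ii)] $\MP=\{g\in\A: R_g\geq0,\ H_g\geq0\}$,
\item[(iii)] $\Pos=\{g\in\A: Y(M,g)>0\}$.
\end{enumerate}
We write $g\sim g'$ if $g$ and $g'$ are joined by a continuous path in $\Pos$.
\end{defn}

If $g\in\Pos$ and $g'\in\A$ are smooth and conformal to each other, then $g\sim g'$. Indeed, the segment between them lies in $\A$ and in one conformal class.

\section{Earlier Arguments for the Boundary}\label{earlier}
The proof of Theorem \ref{main} in \cite{HL} adapts \cite[Section 9]{Marques} and has four stages.
\begin{itemize}
\item[(1)] The metric is made smooth, and conformally flat near infinity, keeping $R=0$ and $H=0$.
\item[(2)] It is compactified to a metric on the $3$-disc. A Green's function identity and Escobar's work on the Yamabe problem with boundary give a conformal metric with $R>0$ and $H=0$.
\item[(3)] The theorem of Carlotto-Li \cite{CL1} supplies a path on the disc.
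\item[(4)] Each metric of the path is blown up by its Green's function and pulled back to $M$. Asymptotic flatness is checked in normal coordinates.
\end{itemize}
The deep stage is (3). Doubling the disc does not reduce it to Theorem \ref{marques}, since a path of metrics on the double need not remain symmetric. This is why \cite{CL1} redoes Marques' surgery argument equivariantly. The sequel \cite{CL2} does the same for the theory of Bamler-Kleiner \cite{BK}, and reaches asymptotically flat metrics by a blow-up argument as well.

Frenck-Kazaras \cite{FK} give another proof of (3). For compact manifolds with Yamabe positive boundary, they show that the minimal and the product boundary conditions give weakly equivalent spaces of positive scalar curvature metrics. This takes four successive weak equivalences and an analysis of eigenfunctions on long cylinders. A fibration theorem and \cite{BK} then settle the case of the disc. To obtain Theorem \ref{main} in this way one still needs stages (1), (2) and (4).

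Our proof is shorter because the metrics on $M$ are only required to satisfy $Y>0$ until the very last step. This has three consequences.
\begin{itemize}
\item The approximation theorems of Kobayashi \cite{Kobayashi} and Akutagawa-Botvinnik \cite{AB} straighten a metric while controlling $R$ pointwise. For us a plain cutoff is enough, because the boundary term in $Q$ cancels the second normal derivatives of the metric. This is the cancellation familiar from the Gibbons-Hawking-York action.
\item Gluing, which goes back to \cite{AB} in this setting, amounts to adding two quadratic forms.
\item The fixed weight $\omega$ takes the place of the Green's functions. Compactification by a prescribed weight is also used by Dilts-Maxwell \cite{DM}.
\end{itemize}
The passage to an open set of metrics that retracts conformally onto $\MM$ is standard and appears in \cite{CL2}. Lemma \ref{excision} is a conformal form of the Gromov-Lawson connected sum \cite{GL} with a hemisphere.

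Cerf's theorem enters our proof only through Theorem \ref{marques}. It enters stage (3) in the same way, when \cite[Theorem 1.2]{CL1} passes from the moduli space of the disc to the space of metrics itself.

\section{Proof}
The proof of Theorem \ref{main} has three steps.
\begin{enumerate}
\item \textbf{Deformation}. Lemmas \ref{retraction} and \ref{deformation} reduce the problem to metrics in $\Pos$ that are Euclidean near $\Sigma$ and near infinity.
\item \textbf{Filling}. Lemma \ref{filling} closes such a metric up to a positive scalar curvature metric on $S^3$.
\item \textbf{Excision}. Lemmas \ref{poles} and \ref{excision} turn a path on $S^3$ into a path in $\Pos$.
\end{enumerate}

\subsection{Deformation}
For $g\in\A$ consider the operator
\[
F_g=(L_g,B_g):W^{k,p}_\rho\to W^{k-2,p}_{\rho-2}\times W^{k-1-\frac1p,p}(\Sigma).
\]
By the multiplication and trace theorems, $F_g$ depends continuously on $g$ in the operator norm, and $(R_g,H_g)$ depends continuously on $g$ in the target space. We use the following linear result.

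\begin{prop}[Maxwell {\cite[Section 4]{Maxwell}}]\label{maxwell}
Let $g\in\A$. Then $Y(M,g)>0$ if and only if there is a positive function $u\in1+W^{k,p}_\rho$ such that $u^4g$ has $R=0$ and $H=0$. In that case $F_g$ is an isomorphism.
\end{prop}

\begin{lem}\label{retraction}
The set $\Pos$ is open in $\A$ and contains $\MM$. There is a continuous retraction $\Pi:\Pos\to\MM$ of the form $\Pi(g)=u_g^4g$.
\end{lem}

\begin{proof}
On the open set of metrics for which $F_g$ is invertible, define
\[
u_g=1-F_g^{-1}(R_g,H_g).
\]
This function depends continuously on $g$, and it is the only solution of $L_gu=0$, $B_gu=0$ in $1+W^{k,p}_\rho$. By Proposition \ref{maxwell} and \eqref{conformal}, $g\in\Pos$ exactly when $F_g$ is invertible and $u_g>0$. As $u_g\to1$ at infinity, this is an open condition. For $g\in\MM$, Proposition \ref{maxwell} applies with $u=1$, so $g\in\Pos$ and $u_g=1$.
\end{proof}

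\begin{lem}\label{deformation}
Every $g\in\Pos$ is joined in $\Pos$ to a smooth metric that equals $g_E$ near $\Sigma$ and outside a compact set.
\end{lem}

\begin{proof}
Since $\Pos$ is open and $C_c^\infty(M)$ is dense, we may move along a short segment and assume that $g-g_E$ is smooth and compactly supported.

By uniformization there are a smooth $u>0$ on $\Sigma$ and $\psi\in\mathrm{Diff}_+(\Sigma)$ with $\psi^*(u^4g|_\Sigma)=g_{S^2}$, the unit round metric. Extend $u$ to a smooth positive function on $M$ that equals $1$ outside a compact set, and replace $g$ by $u^4g\sim g$. By \cite{Smale}, $\psi$ is isotopic to the identity, and the isotopy extends to a compactly supported isotopy of $M$. By the uniqueness of collars \cite[Chapter 8]{Hirsch}, a further compactly supported isotopy, fixing $\Sigma$, carries the radial collar to the geodesic collar. Pulling back along these isotopies does not change $Y$. We may therefore assume that near $\Sigma$
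\[
g=dr^2+\gamma(r),\qquad \gamma(1)=g_{S^2}.
\]

For small $\epsilon>0$ and $\mu\in[0,1]$ set
\[
g_\mu=g+\mu\,\eta\Big(\frac{r-1}{\epsilon}\Big)(g_E-g).
\]
Then $g_0=g$, and $g_1=g_E$ near $\Sigma$. It remains to show that $g_\mu\in\Pos$ for all $\mu$ when $\epsilon$ is small. Constants below are independent of $\epsilon$ and $\mu$, and norms refer to $g$.

The metrics $g_\mu$ and $g$ differ only in $N=\{1\leq r\leq1+\epsilon\}$, where $g_\mu=dr^2+\gamma_\mu(r)$. Since $r^2g_{S^2}-\gamma(r)$ vanishes at $r=1$, the difference $\gamma_\mu-\gamma$ is $O(\epsilon)$ together with its first two tangential derivatives, and its radial derivative is $O(1)$. Hence the Gauss curvature $K$ of $\gamma_\mu(r)$, the second fundamental form $A=\frac12\partial_r\gamma_\mu$ and its trace $m=\tr_{\gamma_\mu}A$ are all $O(1)$. On $N$ we have
\[
R_{g_\mu}=2K-m^2-|A|^2-2\partial_rm,\qquad \partial_r(dA)=m\,dA,
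\]
and $H_{g_\mu}=-m$ on $\Sigma$. When we integrate the term $\partial_rm$ by parts, the contributions from $\Sigma$ cancel:
\begin{multline*}
\int_NR_{g_\mu}f^2\,dV_{g_\mu}+2\int_\Sigma H_{g_\mu}f^2\,dA\\
=\int_N\Big[(2K+m^2-|A|^2)f^2+4mf\,\partial_rf\Big]dV_{g_\mu}-2\int_{r=1+\epsilon}mf^2\,dA.
\end{multline*}
The last integral does not depend on $\mu$. Since $N$ has volume $O(\epsilon)$, H\"older's inequality gives
\begin{equation}\label{perturb}
\begin{split}
|Q_{M,g_\mu}(f)-Q_{M,g}(f)|&\leq C\int_N\big(\epsilon|\nabla f|^2+|f||\nabla f|+f^2\big)\,dV\\
&\leq C\epsilon^{1/3}\big(\|\nabla f\|_{L^2}^2+\|f\|_{L^6}^2\big).
\end{split}
\end{equation}

On the other hand, $R_g$ is bounded and compactly supported, and $\int_\Sigma f^2\leq C\int_{r\leq2}(f^2+|f||\nabla f|)$. It follows that
\[
\|\nabla f\|_{L^2}^2\leq Q_{M,g}(f)+C\|f\|_{L^6}^2.
\]
As $Y(M,g)>0$, the right side of \eqref{perturb} is therefore at most $C\epsilon^{1/3}Q_{M,g}(f)$. For small $\epsilon$ we obtain $Q_{M,g_\mu}\geq\frac12Q_{M,g}$. The volume forms of $g_\mu$ and $g$ are comparable, so $Y(M,g_\mu)>0$.
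\end{proof}

\subsection{Filling}

\begin{lem}\label{filling}
Let $g\in\Pos$ be smooth and equal to $g_E$ near $\Sigma$ and outside a compact set. Let $h$ be its extension to $\R^3$ by $g_E$. Then
\begin{itemize}
\item $Y(M_a,h)>0$ for every $a\in[0,1]$,
\item $\omega^4h$ extends to a smooth metric on $S^3$ that is conformal to a metric of positive scalar curvature.
\end{itemize}
\end{lem}

\begin{proof}
The case $a=1$ is the hypothesis. For $a<1$ write $M_a=M\cup Z$, where $Z=\{a\leq|x|\leq1\}$. The mean curvatures of $\Sigma$ in $M$ and in $Z$ are opposite, so
\[
Q_{M_a,h}(f)=Q_{M,g}(f)+Q_{Z,g_E}(f).
\]
If $a>0$, then $(Z,g_E)$ is conformal to the cylinder $(Z,r^{-2}g_E)$. If $a=0$, it is conformal to the hemisphere $(Z,g_{S^3})$. Both have $R>0$ and $H=0$, so $Y(Z,g_E)>0$ by (Y1) and (Y3). Thus for some $c>0$
\[
Q_{M_a,h}(f)\geq c\big(\|f\|^2_{L^6(M)}+\|f\|^2_{L^6(Z)}\big)\geq c\|f\|^2_{L^6(M_a)}.
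\]

The metric $\omega^4h$ equals $g_{S^3}$ near $\infty$, so it extends smoothly to $S^3$. By (Y1) and (Y2), $Y(S^3,\omega^4h)=Y(M_0,h)>0$. Hence the first eigenvalue of $L_{\omega^4h}$ is positive. If $\phi>0$ is a first eigenfunction, then $\phi^4\omega^4h$ has positive scalar curvature by \eqref{conformal}.
\end{proof}

\subsection{Excision}
Call a metric on $S^3$ \emph{normalized} if it is a multiple of $g_{S^3}$ at each of the two points $0$ and $\infty$.

\begin{lem}\label{poles}
Any two normalized metrics of positive scalar curvature on $S^3$ are joined by a $C^\infty$-continuous path of such metrics.
\end{lem}

\begin{proof}
Let $\bar g_\mu$ be a path between them given by Theorem \ref{marques}. Let $E_\mu$ be the matrix of $\bar g_\mu$ at $0$ in the chart $x$, rescaled to have determinant $1$, and put $S_\mu=-\frac12\log E_\mu$. Define $S'_\mu$ in the same way at $\infty$, using the chart $y$. The vector fields $\eta(|x|)S_\mu x$ and $\eta(|y|)S_\mu'y$ have disjoint supports. Let $\Phi_\mu$ be the time one flow of their sum.

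The diffeomorphism $\Phi_\mu$ depends continuously on $\mu$. It fixes $0$ with differential $E_\mu^{-1/2}$, so $\Phi_\mu^*\bar g_\mu$ is a multiple of $g_{S^3}$ at $0$. The same holds at $\infty$. For $\mu=0,1$ we have $S_\mu=S'_\mu=0$ and hence $\Phi_\mu=\mathrm{id}$. So $\Phi_\mu^*\bar g_\mu$ is the required path.
\end{proof}

For a metric $h$ on $\R^3$ and $a\in(0,1]$, let $D_ah$ be the metric on $M$ with components $h_{ij}(ax)$. The map $x\mapsto ax$ is a homothety from $(M,D_ah)$ to $(M_a,h)$, so
\begin{equation}\label{dilation}
Y(M,D_ah)=Y(M_a,h).
\end{equation}

\begin{lem}\label{excision}
Let $\bar g_\mu$, $\mu\in[0,1]$, be a $C^\infty$-continuous path of normalized metrics of positive scalar curvature on $S^3$. Define $\kappa_\mu>0$ by $\bar g_\mu=\kappa_\mu g_{S^3}$ at $\infty$, and set $h_\mu=\kappa_\mu^{-1}\omega^{-4}\bar g_\mu$ on $\R^3$. Then for all sufficiently small $a>0$, $\mu\mapsto D_ah_\mu$ is a continuous path in $\Pos$.
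\end{lem}

\begin{proof}
We first show that the path is continuous in $\A$. Let $b=b_{lm}(y)\,dy^l\,dy^m$ be a smooth tensor on $S^3$ that vanishes at $\infty$. As a function of $x$, $b_{lm}(y(x))$ is $O(|x|^{-1})$, while $\omega^{-4}\,\partial_iy^l\,\partial_jy^m$ is $O(1)$. In both cases each $x$-derivative gains a factor $|x|^{-1}$. Hence on $M_a$
\[
|\partial^\beta(\omega^{-4}b)_{ij}|\leq C(a)\,\|b\|_{C^k(S^3)}\,|x|^{-1-|\beta|},\qquad|\beta|\leq k.
\]
Now $h_\mu-g_E=\omega^{-4}b_\mu$, where $b_\mu=\kappa_\mu^{-1}\bar g_\mu-g_{S^3}$ vanishes at $\infty$. Applying this estimate and \eqref{decay} to $b_\mu$ and to $b_\mu-b_{\mu'}$, we see that $D_ah_\mu$ lies in $\A$ and is continuous in $\mu$, for each fixed $a$.

It remains to show that $Y>0$. All estimates below are uniform in $\mu$. Near $0$ we have $(\bar g_\mu)_{ij}=c_\mu^2(\delta_{ij}+O(|x|))$ with bounded first derivatives, where $c_\mu>0$ is continuous in $\mu$. The function $w=\eta(|x|)\,|x|^{-3/4}$ on $S^3\backslash\{0\}$ therefore satisfies, near $0$,
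\[
c_\mu^2\,\Delta_{\bar g_\mu}w=\Big(-\frac3{16}+O(|x|)\Big)|x|^{-11/4}.
\]
So $L_{\bar g_\mu}w$ is positive near $0$, and thus bounded below on $S^3\backslash\{0\}$. Since $R_{\bar g_\mu}$ has a positive lower bound, we can fix a constant $\Lambda>0$ such that $u=w+\Lambda$ satisfies
\[
L_{\bar g_\mu}u=L_{\bar g_\mu}w+\Lambda R_{\bar g_\mu}>0\quad\text{on }S^3\backslash\{0\}.
\]

Let $X_a=M_a\cup\{\infty\}$. On $\partial X_a=\{|x|=a\}$ the normal $\nu$ points towards $0$, and as $a\to0$
\[
c_\mu\,\partial_\nu u=\tfrac34a^{-7/4}+O(a^{-3/4}),\qquad c_\mu H_{\bar g_\mu}=-2a^{-1}+O(1).
\]
Consequently
\[
c_\mu B_{\bar g_\mu}u=(3-2)\,a^{-7/4}+O(a^{-1}),
\]
which is positive for small $a$. By \eqref{conformal}, the compact manifold $(X_a,u^4\bar g_\mu)$ then has $R>0$ and $H>0$. From \eqref{dilation} and (Y1)--(Y3) we conclude that
\[
Y(M,D_ah_\mu)=Y(M_a,h_\mu)=Y(X_a,u^4\bar g_\mu)>0.\qedhere
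\]
\end{proof}

\subsection{Proof of Main Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{retraction}, $\MM$ is the image of $\Pos$ under a continuous map. So it suffices to show that $g\sim g_E$ for every $g\in\Pos$.

By Lemma \ref{deformation} we may assume that $g$ is smooth and equals $g_E$ near $\Sigma$ and outside a compact set. Lemma \ref{filling} gives its extension $h$ to $\R^3$ and a positive scalar curvature metric $\bar g_0$ on $S^3$ conformal to $\omega^4h$. This metric is normalized, because $h=g_E$ near $0$ and near infinity. Lemma \ref{poles} joins it to $\bar g_1=g_{S^3}$ through normalized metrics of positive scalar curvature. Let $h_\mu$ and $a$ be as in Lemma \ref{excision}. Then $h_0$ is conformal to $h$, and $h_1=g_E$. We claim that
\[
g=D_1h\ \sim\ D_ah\ \sim\ D_ah_0\ \sim\ D_ah_1=g_E.
\]
The first path is $s\mapsto D_sh$, $s\in[a,1]$. It is continuous because $h-g_E$ is smooth and compactly supported, and it lies in $\Pos$ by \eqref{dilation} and Lemma \ref{filling}. The second is the segment between two smooth conformal metrics in $\Pos$. The third is the path of Lemma \ref{excision}.

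Applying $\Pi$, we find that every metric in $\MM$ is joined within $\MM$ to $\Pi(g_E)=(1+|x|^{-1})^4g_E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $g\in\MP$. The Sobolev inequality on $M$ gives $g\in\Pos$. For $\mu\in[0,1]$ the positive function $v_\mu=1-\mu+\mu u_g$ satisfies
\[
L_gv_\mu=(1-\mu)R_g\geq0,\qquad B_gv_\mu=(1-\mu)H_g\geq0.
\]
By \eqref{conformal}, $v_\mu^4g$ is a path in $\MP$ from $g$ to $\Pi(g)\in\MM$. Theorem \ref{main} completes the proof.
\end{proof}

\end{document}
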